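\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\sX}{\mathsf X}
\newcommand{\sg}{\mathsf g}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}

\title[The pressureless Euler--Navier--Stokes system beyond caustics]{The pressureless Euler--Navier--Stokes system beyond caustics: global well-posedness for almost every smooth particle velocity}
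\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth solutions of the pressureless Euler--Navier--Stokes system break down when particle paths cross. We continue them for all time in $\R^3$ when the particles are dilute. The initial fluid velocity may be that of any globally regular Navier--Stokes flow with integrable data, and the initial particle velocity may be almost any smooth field, in the sense of prevalence. Neither has to be small. For all sufficiently small mass loadings we obtain a unique global multi-stream solution of the Vlasov--Navier--Stokes system, carried by a Lipschitz sheet in phase space, with no restriction on the number of caustics. The solution decays at the optimal rates, and it is the limit of kinetic solutions as the initial temperature vanishes, uniformly in time.
\end{abstract}

\maketitle

\section{Introduction}

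We study a cloud of inertial particles in a viscous incompressible fluid, and we follow it past the time at which the particle paths begin to cross. As long as all particles at a given point share one velocity, the mixture is governed by the pressureless Euler--Navier--Stokes (ENS) system
\begin{equation}\label{ENS}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\R^3,\ t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho(u-v),\\
&\pa_t v+(v\cdot\nabla)v+\nabla p-\Delta v=\rho(u-v),\qquad \nabla\cdot v=0 .
\end{aligned}
\end{equation}
Here $\rho$ and $u$ are the density and velocity of the particles, and $v$ is the velocity of the fluid. We prescribe
\begin{equation}\label{data}
(\rho,u,v)|_{t=0}=(\e\rho_0,u_0,v_0),
\end{equation}
where $\e>0$ is the mass loading. System \eqref{ENS} is the monokinetic case $f=\rho\otimes\delta_{\xi=u}$ of the Vlasov--Navier--Stokes (VNS) system
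\begin{equation}\label{VNS}
\begin{aligned}
&\pa_t f+\xi\cdot\nabla_x f+\nabla_\xi\cdot((v-\xi)f)=0,\\
&\pa_t v+(v\cdot\nabla)v+\nabla p-\Delta v=\int_{\R^3}(\xi-v)f\,d\xi,\qquad\nabla\cdot v=0 .
\end{aligned}
\end{equation}

Global solutions of \eqref{ENS} with small data were constructed by Choi and Jung \cite{CJ}. Choi, Jung and Kim \cite{CJK} lowered the regularity to almost critical Sobolev spaces and found the decay rates $\|v\|_{L^2}\lesssim t^{-3/4}$ and $\|u-v\|_{L^\infty}\lesssim t^{-5/2}$. Further results on decay and on critical spaces are in \cite{HTZ,Lem1,ZCLZ}, and Danchin \cite{Dan} removed the smallness of the density for small velocities. The monokinetic limit from \eqref{VNS} to \eqref{ENS} was justified by Lemari\'e \cite{Lem2} and by Baradat, Ertzbischoff and Han-Kwan \cite{BEH}. They write $f$ as a superposition of smooth pressureless phases.

All these results stay in the regime where the velocity of each phase is Lipschitz, and the global ones assume that its gradient is small. For large gradients that regime ends in finite time. Fast particles overtake slow ones, the density becomes infinite on a caustic, and several streams occupy the same region. This is a standard feature of sprays and clouds, where the vortices of the fluid produce caustics even from uniform initial particle velocities \cite{FFS,WM}. The natural continuation is a measure solution of \eqref{VNS}. The existence theory for \eqref{VNS} \cite{BDGM,HK} does not provide one, because it requires bounded $f$. The geometry of caustics is well understood when the particles do not influence the force \cite{BGMP}; see also \cite{BCH} for generic singularities of free pressureless flows. For self-consistent forces, Zheng and Majda \cite{ZM} constructed measure solutions of the one-dimensional Vlasov--Poisson system, and \cite{Ra} surveys shell crossing in cosmology. We are not aware of a global result for three-dimensional sprays with smooth monokinetic data that form caustics.

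The purpose of this work is to prove such a result for dilute sprays. Our contributions are the following. First, for almost every smooth $u_0$ and all small $\e$, the solution extends uniquely and globally through its caustics. Second, the two decay rates of \cite{CJK} quoted above remain valid, and they are sharp. Third, the continuation is selected by kinetic theory: it is the zero-temperature limit of bounded solutions of \eqref{VNS}.

Let us describe the main difficulty. The velocity that the particles induce in the fluid behaves like $|x|^{-1}*\rho$, and its gradient like $|x|^{-2}*\rho$. Near a caustic, $\rho$ is in general not even square integrable. In the spirit of Pfaffelmoser and Schaeffer \cite{Pf,Sc}, we integrate the gradient in time along each trajectory instead of bounding it uniformly in space. We must then bound the measure of the set of times and particles that come within distance $h$ of a given trajectory. For generic $u_0$, first-order transversality gives the bound $Ch^2$, and this bound survives perturbations that are small in the Lipschitz norm. It is exactly critical: the integral that we need diverges logarithmically. Singularity theory would improve the bound, but it uses several derivatives of the flow, which we do not control once the density is unbounded.

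We obtain the missing factor from a random $C^\infty$ perturbation of $u_0$. The key observation is that this requires only Lipschitz dependence of the trajectories on $u_0$ in the supremum norm. With high probability, nearly all particles in the set above start from $24$ balls of a small radius $\delta(h)$. Inside these balls the critical bound improves to $Ch^2\delta(h)$, which is enough. Since the Lipschitz dependence itself relies on this improvement, the two are proved together along an iteration. The use of random probes comes from the theory of prevalence \cite{HSY}, and the moment computation is modelled on those for occupation densities of random fields \cite{GH}.

\subsection{Notation}
We fix a closed ball $\Omega\subset\R^3$ and set $b(t)=(1+t)^{-3/2}$. A dot denotes $\pa_t$, $|S|$ is the Lebesgue measure of a set $S$, and $\sigma_r(\sM)$ is the $r$-th largest singular value of a matrix $\sM$. Let $K(t,x)$ be the Oseen kernel, that is, the kernel of the heat semigroup composed with the Leray projection. We write
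\[
\sB(v,w)(t)=-\int_0^t K(t-\tau)*\nabla\cdot(v\otimes w)(\tau)\,d\tau ,
\]
with the derivative placed on $K$. For a function of time and of a particle label $a$, we put $\|G\|=\sup_a\int|G(t,a)|\,dt$.

Let $\mathcal Q_l$ be the family of dyadic cubes of side $2^{-l}$ that meet $\Omega$. For such a cube $Q$, let $0\le\psi_Q\le1$ be a rescaled translate of a fixed smooth function, equal to $1$ on $Q$ and supported in the concentric cube $3Q$. Define the random field
\begin{equation}\label{noise}
\sg=\pi+\sum_{l\ge1}2^{-l^2}\sum_{Q\in\mathcal Q_l}\omega_Q\psi_Q .
\end{equation}
Here $\pi$ is uniformly distributed in the unit ball of the space $\Pi$ of $\R^3$-valued polynomials of degree at most two, each $\omega_Q$ is uniform in $[-1,1]^3$, and all these variables are independent. The law of $\sg$ has compact support in $C^\infty(\Omega)$. We call a Borel set $\mathcal N\subset C^2(\Omega;\R^3)$ \emph{negligible} if
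\[
\mathbb P(u_*+\sg\in\mathcal N)=0\qquad\text{for every }u_*\in C^2(\Omega;\R^3).
\]
The complement of such a set is prevalent in the sense of \cite{HSY}, and therefore dense, in $C^k(\Omega)$ for each $2\le k\le\infty$ and in $H^m(\Omega)$ for each $m>7/2$.

\subsection{Main results}
We assume throughout:
\begin{itemize}
\item[(H1)] $\rho_0$ is a Borel function with $0\le\rho_0\le1$ that vanishes outside $\Omega$.
\item[(H2)] $v_0\in L^1\cap H^4(\R^3)$ is divergence free, and the solution $\bar v$ of the unforced Navier--Stokes equations with datum $v_0$ is global, $\bar v\in C([0,\infty);H^4)$.
\end{itemize}
Let $X^{u}(t,a)$ be the trajectory of a passive particle in $\bar v$:
\[
\ddot X^u=\bar v(t,X^u)-\dot X^u,\qquad X^u(0,a)=a,\qquad\dot X^u(0,a)=u(a).
\]

\begin{definition}\label{def:sol}
A \emph{Lagrangian solution} on $[0,T)$ with data \eqref{data} is a pair of Borel maps $X:[0,T)\times\Omega\to\R^3$ and $v:[0,T)\times\R^3\to\R^3$ with the following properties.
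\begin{itemize}
\item[(i)] For every $a\in\Omega$, we have $\ddot X=v(t,X)-\dot X$, $X(0,a)=a$ and $\dot X(0,a)=u_0(a)$.
\item[(ii)] With $P_k(t,x)=\int_\Omega|x-X(t,c)|^{-k}\rho_0(c)\,dc$, for every $T'<T$,
\[
\sup_{t\le T',\,x}\big(|v|+P_1\big)(t,x)+\sup_{a\in\Omega}\int_0^{T'}P_2(t,X(t,a))\,dt<\infty .
\]
\item[(iii)] With $F=\dot X-v(t,X)$, at every point $(t,x)$,
\begin{equation}\label{mild}
v=e^{t\Delta}v_0+\sB(v,v)+\e\int_0^t\!\!\int_\Omega K(t-\tau,x-X(\tau,c))F(\tau,c)\rho_0(c)\,dc\,d\tau .
\end{equation}
\end{itemize}
\end{definition}

By \eqref{Mk} below, the last integral converges absolutely. The image $f(t)$ of $\e\rho_0\,da$ under $(X,\dot X)(t,\cdot)$ then solves \eqref{VNS} in the sense of distributions. The bounds on $P_1$ and $P_2$ in (ii) hold in particular whenever the spatial density is bounded.

\begin{theorem}[Global well-posedness through caustics]\label{thm1}
Assume \textup{(H1)} and \textup{(H2)}. There is a negligible set $\mathcal N$ with the following property. For every $u_0\in C^2(\Omega;\R^3)\setminus\mathcal N$ there is $\e_0>0$ such that, for all $0<\e\le\e_0$, the data \eqref{data} have a Lagrangian solution $(X,v)$ on $[0,\infty)$. Every Lagrangian solution with these data is a restriction of it. The field $v$ is continuous, and
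\begin{equation}\label{close}
\|(X-X^{u_0})(t)\|_{W^{1,\infty}(\Omega)}+\|(\dot X-\dot X^{u_0})(t)\|_{W^{1,\infty}(\Omega)}+(1+t)^{3/2}\|(v-\bar v)(t)\|_{L^\infty}\le C\e
\end{equation}
for all $t\ge0$, with $C$ independent of $t$ and $\e$.
\end{theorem}

\begin{remark}
\textup{(i)} Suppose that $(\rho,u,v)$ solves \eqref{ENS}, that $v$ is a bounded mild solution, and that $u$ is Lipschitz with $\pa_tu+u\cdot\nabla u=v-u$. Then the flow of $u$ gives a Lagrangian solution. Thus Theorem \ref{thm1} continues the classical solution.

\textup{(ii)} The continuation is genuine. If $\det\nabla X^{u_0}(t_*,a)<0$ at an interior point $a$, then \eqref{close} gives $\det\nabla X(t_*,\cdot)<0$ almost everywhere near $a$ for small $\e$. This is impossible for the flow of a Lipschitz field, so the classical solution breaks down by time $t_*$. When $v_0=0$ we have $X^{u_0}=a+(1-e^{-t})u_0(a)$, and this happens as soon as $\nabla u_0$ has a simple real eigenvalue below $-1$ somewhere.

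\textup{(iii)} The set $\mathcal N$ depends on $\rho_0$ and $v_0$. We do not know whether it can be taken empty, and we do not treat large mass loadings.
\end{remark}

\begin{theorem}[Temporal decay estimates]\label{thm2}
After decreasing $\e_0$, the solution of Theorem \ref{thm1} satisfies
\[
\|v(t)\|_{L^p}\le C(1+t)^{-\frac32(1-\frac1p)}\quad(2\le p\le\infty),\qquad
\sup_{a\in\Omega}|\dot X(t,a)-v(t,X(t,a))|\le C(1+t)^{-\frac52},
\]
and $X(t,\cdot)$ converges uniformly at the rate $t^{-1/2}$. With $\mathsf m=\e\int\rho_0u_0\,da$, we also have
\begin{equation}\label{profile}
t^{3/2}\|v(t)-K(t,\cdot)\mathsf m\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\end{equation}
If $\mathsf m\ne0$, none of the two displayed decay rates can be improved.
\end{theorem}

\begin{theorem}[Zero-temperature limit]\label{thm3}
Let $u_0$ be as in Theorem \ref{thm1}, and let $\chi$ be a bounded probability density supported in the unit ball $B_1$. For all sufficiently small $\e,\vartheta>0$, system \eqref{VNS} with data
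\[
f_0^\vartheta(x,\xi)=\e\rho_0(x)\,\vartheta^{-3}\chi\big((\xi-u_0(x))/\vartheta\big),\qquad v^\vartheta(0)=v_0,
\]
has a global solution such that $v^\vartheta(t)$ is Lipschitz and $f^\vartheta(t)$ is bounded. With $W_\infty$ the $\infty$-Wasserstein distance and $C$ independent of $\vartheta$, it satisfies
\[
\sup_{t\ge0}W_\infty(f^\vartheta(t),f(t))+\int_0^\infty\sup_{x\in\R^3}\|(v^\vartheta-v)(t)\|_{L^1(x+B_1)}\,dt\le C\vartheta .
\]
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec2} collects kernel inequalities, estimates for trajectories, and the non-degeneracy condition on $u_0$. Section \ref{sec3} contains the a priori estimates and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4} and \ref{sec5}. Appendix \ref{app} shows that non-degeneracy is generic.

\section{Preliminaries}\label{sec2}

\subsection{Useful inequalities}
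By the theorems of Wiegner \cite{Wi} and of Schonbek and Wiegner \cite{SW}, (H2) implies $\|\nabla^k\bar v(t)\|_{L^2}\le C(1+t)^{-3/4-k/2}$ for $0\le k\le4$. Hence, by interpolation,
\begin{equation}\label{vbar}
\|\bar v(t)\|_{W^{2,\infty}}\le Cb(t),\qquad\|\bar v(t)\|_{L^2}\le C(1+t)^{-3/4}.
\end{equation}
Set $\Gamma_k(t,x)=(\sqrt t+|x|)^{-k}$. The Oseen kernel satisfies $|\pa_t^i\nabla^kK|\le C\Gamma_{3+k+2i}$ \cite[Chapter 11]{LR}. Distinguishing whether or not $|x-y|\le\frac12(\sqrt t+|x|)$, we obtain
\begin{equation}\label{Kdiff}
|K(t,x)-K(t,y)|\le C|x-y|\big(\Gamma_4(t,x)+\Gamma_4(t,y)\big).
\end{equation}
We also have $\int_0^\infty\Gamma_k(t,x)\,dt=C|x|^{2-k}$ for $k=3,4$, and $\int\Gamma_4(t,x)\,dx=Ct^{-1/2}$.

For $\phi\ge0$, define
\[
\cL\phi(t)=\int_0^tb(\sigma)\,\Gamma_4(t-\sigma)*\phi(\sigma)\,d\sigma .
\]
Thus $|\sB(v,w)|+|\sB(w,v)|\le C\lambda\cL|w|$ whenever $|v|\le\lambda b$. Let $\Gamma_k^{\tau,y}(t,x)=\mathbf 1_{t>\tau}\Gamma_k(t-\tau,x-y)$. A \emph{majorant} is a superposition of the functions $\Gamma_3^{\tau,y}$ and $\Gamma_4^{\tau,y}$ with respect to finite nonnegative measures in $(\tau,y)\in[0,\infty)\times\R^3$.

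\begin{lemma}\label{lem:maj}
\textup{(i)} For $k=3,4$ we have $\cL\Gamma_k^{\tau,y}\le C\min\{1,\sqrt{t-\tau}\}\,\Gamma_k^{\tau,y}$. In particular, $\cL\Gamma_k^{\tau,y}\le C\Gamma_3^{\tau,y}$.

\textup{(ii)} For each $\lambda>0$ there is a function $1\le\varpi(t)\le C_\lambda$ such that $\lambda\cL(\varpi M)\le\frac12\varpi M$ for every majorant $M$ and for $M\equiv1$. Consequently, if $\phi\ge0$ is bounded and $\phi\le M+\lambda\cL\phi$, then $\phi\le2C_\lambda M$.
\end{lemma}

\begin{proof}
Let $r=\sqrt{t_1+t_2}+|x|$. For each $y$, one of the numbers $\sqrt{t_1}+|x-y|$ and $\sqrt{t_2}+|y|$ is at least $r/2$. Where the second one is, $\Gamma_k(t_2,y)\le Cr^{-k}$. Elsewhere, $\Gamma_4(t_1,x-y)\Gamma_k(t_2,y)\le Cr^{-k}\Gamma_4(t_2,y)$. Hence
\[
\Gamma_4(t_1)*\Gamma_k(t_2)\le C(t_1^{-1/2}+t_2^{-1/2})\,\Gamma_k(t_1+t_2).
\]
For any weight $\varpi\ge0$ this gives
\[
\cL(\varpi\Gamma_k^{\tau,y})\le C\,\Gamma_k^{\tau,y}\int_\tau^t\varpi b\,\mathsf k\,d\sigma,\qquad\mathsf k(\sigma)=(t-\sigma)^{-1/2}+(\sigma-\tau)^{-1/2}.
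\]
Taking $\varpi=1$ proves (i). For (ii), take $\varpi(t)=\exp(\beta\int_0^tb^{3/2})$. By H\"older's inequality,
\[
\int_\tau^t\varpi b\,\mathsf k\le\Big(\int_0^t\varpi^3b^{3/2}\Big)^{1/3}\Big(\int_\tau^tb^{3/4}\mathsf k^{3/2}\Big)^{2/3}\le C\beta^{-1/3}\varpi(t).
\]
The same bound applies to $M\equiv1$, and we choose $\beta$ large. Iterating $\phi\le\varpi M+\lambda\cL\phi$ gives $\phi\le2\varpi M+2^{-n}\varpi\sup\phi$ for every $n$.
\end{proof}

We will often use the following consequence of Fubini's theorem. Let $\Phi$ map a Borel set $D\subset\R^n$ to $\R^3$. Let $\sM$ be a linear map with $\sigma_r(\sM)\ge\gamma$ and $\Lip(\Phi-\sM)\le\gamma/2$. Choose an $r$-dimensional subspace $E$ on which $|\sM e|\ge\gamma|e|$. The slices of $\{|\Phi|\le h\}$ parallel to $E$ have diameter at most $4h/\gamma$. Hence
\begin{equation}\label{slice}
|\{|\Phi|\le h\}|\le C(h/\gamma)^r\,|\text{projection of $D$ on }E^\perp|_{n-r}.
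\end{equation}

\subsection{Particle trajectories}
For $z=(x,\xi)\in\R^6$ and $g\in L^1(0,\infty;\R^3)$, let $\sX(t;z,g)$ solve
\[
\ddot\sX+\dot\sX=\bar v(t,\sX)+g(t),\qquad(\sX,\dot\sX)(0)=z .
\]
Set $\bar X(t,z)=\sX(t;z,0)$ and $Y=\sX-\bar X$. Thus $X^u(t,a)=\bar X(t,a,u(a))$. In the next lemma, primes refer to a second pair $(z',g')$.

\begin{lemma}\label{lem:ode}
The following hold, with $C$ depending only on $\bar v$.
\begin{itemize}
\item[(i)] $\sup_t(|\sX-\sX'|+|\dot\sX-\dot\sX'|)+\|\ddot\sX-\ddot\sX'\|_{L^1}\le C(|z-z'|+\|g-g'\|_{L^1})$.
\item[(ii)] $\sup_t(|Y-Y'|+|\dot Y-\dot Y'|)\le C(\|g\|_{L^1}|z-z'|+\|g-g'\|_{L^1})$.
\item[(iii)] If $|g|\le\kappa b$ with $\kappa\le1$, then $|\dot\sX|+|\ddot\sX|\le C(1+|\xi|)b$ and $|\dot Y|\le C\kappa b$.
\item[(iv)] The matrices $D_z\bar X$, $D_z\dot{\bar X}$ and $D_z\ddot{\bar X}$ are bounded and Lipschitz in $z$, uniformly in $t$. The matrix $D_z\bar X$ converges uniformly as $t\to\infty$. For $t\in[0,\infty]$ and $z$ in a bounded set, $\sigma_3(D_z\bar X)$ is bounded away from zero.
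\end{itemize}
\end{lemma}

\begin{proof}
If $\ddot y+\dot y=\sM(t)y+\phi$ with $|\sM|\le Cb$, then Duhamel's formula and Gr\"onwall's lemma give
\[
\sup_t(|y|+|\dot y|)+\|\ddot y\|_{L^1}\le C(|y(0)|+|\dot y(0)|+\|\phi\|_{L^1}).
\]
By \eqref{vbar}, this proves (i). The matrix $D_z\sX$ solves such an equation with $\sM=\nabla\bar v(t,\sX)$ and $\phi=0$. By (i) and \eqref{vbar}, changing $(z,g)$ changes $\sM$ by at most $Cb(|z-z'|+\|g-g'\|_{L^1})$. This gives the Lipschitz bounds in (iv), and also $|D_zY|+|D_z\dot Y|\le C\|g\|_{L^1}$. The latter, together with (i), proves (ii).

Part (iii) and the bound $|D_z\dot{\bar X}|\le Cb$ follow from $\int_0^te^{-(t-\tau)}b(\tau)\,d\tau\le Cb(t)$. Hence $D_z\bar X$ converges. For finite $t$ it has rank $3$, because the flow in phase space is a diffeomorphism. For large $t_1$, the solution of the linearized equation with $(y,\dot y)(t_1)=(e,0)$ satisfies $|y(\infty)-e|\le|e|/2$. So the rank is also $3$ at $t=\infty$, and compactness gives the lower bound.
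\end{proof}

\subsection{Non-degenerate profiles}
For $u\in C^1(\Omega;\R^3)$, let $J(t,c)=\nabla_cX^u(t,c)$ for $t\in[0,\infty]$. We write $[J\,|\,e]$ for the $3\times4$ matrix obtained by adding a column $e$ to $J$. We call $u$ \emph{non-degenerate} if the following hold for all $a,c\in\Omega$ and $t<\infty$.
\begin{itemize}
\item[(N1)] $\rank J(\infty,c)\ge2$.
\item[(N2)] If $a\ne c$ and $X^u(t,a)=X^u(t,c)$, then $\rank[J(t,c)\,|\,\dot X^u(t,c)-\dot X^u(t,a)]\ge2$.
\item[(N3)] If $e\ne0$ and $J(t,c)e=0$, then $\rank[J(t,c)\,|\,\dot J(t,c)e]\ge2$.
\end{itemize}
These conditions hold automatically wherever $\rank J\ge2$. They allow isolated points with $\rank J=1$, and (N3) excludes $J=0$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:gen}
If $u\in C^2(\Omega;\R^3)$, then $u+\pi$ is non-degenerate for Lebesgue almost every $\pi\in\Pi$.
\end{lemma}

\section{A priori estimates}\label{sec3}

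The proof of Theorem \ref{thm1} has three steps.
\begin{itemize}
\item \textbf{(Step I)} If the potentials $P_1$ and $P_2$ are bounded by $A$ in the sense of \eqref{fP}, then the fluid velocity seen by the particles depends on the trajectories with Lipschitz constant $C\e A$.
\item \textbf{(Step II)} For trajectories close to a non-degenerate passive flow, each dyadic scale contributes at most a constant to the potentials. With high probability, the small scales contribute a summable amount.
\item \textbf{(Step III)} We run an iteration in which each of the first two steps supplies the hypothesis of the other.
\end{itemize}

\subsection{Estimates of the fluid velocity}
Let $R\ge1$, $A\ge1$ and $T\in(0,\infty]$. Let $\cA$ be a Borel set of labels carrying a measure $\mu$ of mass at most $R$. In this subsection, constants depend only on $R$ and $\bar v$. A \emph{cloud} is a pair of Borel maps $X,F:[0,T)\times\cA\to\R^3$, with $X$ Lipschitz in $t$ and $|\dot X|+|F|\le Rb$. We set $P_k(t,x)=\int|x-X(t,c)|^{-k}\,d\mu(c)$ and
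\begin{equation}\label{fP}
\fP[X]=\sup_{t,x}P_1(t,x)+\sup_{a\in\cA}\int_0^Tb(t)P_2(t,X(t,a))\,dt .
\end{equation}
For $\tau<t$ we have $|X(t,c)-X(\tau,c)|\le2R\sqrt{t-\tau}$. Therefore
\begin{equation}\label{comp}
C^{-1}\Gamma_k(t-\tau,x-X(t,c))\le\Gamma_k(t-\tau,x-X(\tau,c))\le C\,\Gamma_k(t-\tau,x-X(t,c)).
\end{equation}
For $k=3,4$, consider the majorants below. Splitting the time integral at $t/2$ when $t\ge1$, and using \eqref{comp}, we get
\begin{equation}\label{Mk}
M_k(t,x):=\int_0^t\!\!\int\Gamma_k(t-\tau,x-X(\tau,c))\,b(\tau)\,d\mu(c)\,d\tau\le Cb(t)\big(1+P_{k-2}(t,x)\big).
\end{equation}
With $w=v-\bar v$, the fluid equation driven by a cloud reads
\begin{equation}\label{weq}
\begin{gathered}
w=\ell+r,\qquad r=\sB(\bar v,w)+\sB(w,\bar v)+\sB(w,w),\\
\ell=\e\int_0^t\!\!\int K(t-\tau,x-X(\tau,c))F(\tau,c)\,d\mu(c)\,d\tau .
\end{gathered}
\end{equation}
Given a second cloud $(\tilde X,\tilde F)$ with the same labels, we mark the corresponding quantities with a tilde and put
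\[
\eta=\sup|X-\tilde X|,\qquad N(t,x)=\int_0^t\!\!\int\Gamma_3(t-\tau,x-X(\tau,c))\,|F-\tilde F|(\tau,c)\,d\mu(c)\,d\tau .
\]

\begin{lemma}\label{lem:fluid}
Suppose that $P_1,\tilde P_1\le A$ and $0\le\e,\tilde\e\le\e_0$.
\begin{itemize}
\item[(i)] If $\e A$ is small enough, then \eqref{weq} has a solution with $|w|\le b$.
\item[(ii)] Every solution with $|w|\le Rb$ satisfies $|w|\le C\e M_3\le C\e Ab$ and
\begin{equation}\label{wlip}
|w(t,x)-w(t,y)|\le C\e b(t)|x-y|\big(A+P_2(t,x)+P_2(t,y)\big).
\end{equation}
\item[(iii)] If $|w|,|\tilde w|\le Rb$, then
\begin{equation}\label{wdiff}
|w-\tilde w|\le C\big(\e N+\e\eta(M_4+\tilde M_4)+|\e-\tilde\e|\tilde M_3\big).
\end{equation}
Moreover, there is an absolute constant $C_0$ such that, for $|x-\tilde x|\le\eta$,
\begin{equation}\label{wtwo}
\begin{aligned}
|w(t,x)-\tilde w(t,\tilde x)|&\le C_0\e N(t,x)+C\e\,\cL N(t,x)\\
&\quad+Cb(t)\Big(A|\e-\tilde\e|+\e_0\eta\big(A+P_2(t,x)+\tilde P_2(t,\tilde x)\big)\Big).
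\end{aligned}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{vbar}, there is $\lambda=\lambda(R,\bar v)$ such that $|r-\tilde r|\le\lambda\cL|w-\tilde w|$ whenever $|w|,|\tilde w|\le Rb$. Also $|\ell|\le C\e M_3$. Take $\varpi$ from Lemma \ref{lem:maj}. If $\e A$ is small, the functions in the set $\{|w|\le2C\e\varpi M_3\}$ obey $|w|\le b$ by \eqref{Mk}. The map $w\mapsto\ell+r$ then preserves this set and is a contraction for the norm $\sup|w|/(\varpi M_3)$. This proves (i). The first bound in (ii) follows from Lemma \ref{lem:maj}(ii).

Let a superscript $y$ denote translation by $y$ in space. By \eqref{Kdiff} and \eqref{vbar},
\[
|\ell^y-\ell|\le C\e|y|(M_4+M_4^y),\qquad|r^y-r|\le C\cL|w^y-w|+C|y|\,\cL|w| .
\]
Since $\cL|w|\le C\e M_3$, Lemma \ref{lem:maj}(ii) gives $|w^y-w|\le C\e|y|(M_3+M_4+M_4^y)$. By \eqref{Mk}, this is \eqref{wlip}. We insert it in the bound for $r^y-r$ and use Lemma \ref{lem:maj}(i), which gives
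\begin{equation}\label{rlip}
|r^y-r|\le C\e|y|(M_3+M_3^y)\le C\e Ab(t)|y| .
\end{equation}

For (iii), write $K=K(t-\tau,x-X(\tau,c))$ and $\tilde K=K(t-\tau,\tilde x-\tilde X(\tau,c))$. Then
\[
\e KF-\tilde\e\tilde K\tilde F=\e K(F-\tilde F)+\e(K-\tilde K)\tilde F+(\e-\tilde\e)\tilde K\tilde F .
\]
Hence, by \eqref{Kdiff},
\begin{equation}\label{ldiff}
|\ell(t,x)-\tilde\ell(t,\tilde x)|\le C_0\e N(t,x)+C\e\eta\big(M_4(t,x)+\tilde M_4(t,\tilde x)\big)+C|\e-\tilde\e|\tilde M_3(t,\tilde x).
\end{equation}
Taking $\tilde x=x$ and applying Lemma \ref{lem:maj}(ii), we obtain \eqref{wdiff}. By Lemma \ref{lem:maj}(i), it follows that
\[
|r-\tilde r|\le\lambda\cL|w-\tilde w|\le C\big(\e\cL N+\e\eta(M_3+\tilde M_3)+|\e-\tilde\e|\tilde M_3\big).
\]
We evaluate this at $x$, bound $\tilde r(t,x)-\tilde r(t,\tilde x)$ by \eqref{rlip}, and add \eqref{ldiff}. With \eqref{Mk}, this gives \eqref{wtwo}.
\end{proof}

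\begin{lemma}\label{lem:N}
If $\fP[X]\le A$, then $\int_0^TN(t,X(t,a))\,dt\le CA\|F-\tilde F\|$ for every $a\in\cA$. The constant does not depend on the second cloud.
\end{lemma}

\begin{proof}
Let $Z_c(\tau)=X(\tau,a)-X(\tau,c)$. By \eqref{comp} applied to the label $a$,
\[
\int_\tau^T\Gamma_3(t-\tau,X(t,a)-X(\tau,c))\,dt\le C|Z_c(\tau)|^{-1}.
\]
So the integral in the statement is at most $C\|F-\tilde F\|\int\sup_\tau|Z_c(\tau)|^{-1}\,d\mu(c)$. Differentiating $|Z_c|^{-1}$, we find
\[
\sup_\tau|Z_c(\tau)|^{-1}\le|Z_c(0)|^{-1}+2R\int_0^Tb(\tau)|Z_c(\tau)|^{-2}\,d\tau .
\]
The $\mu$-integral of the right-hand side is at most $C\fP[X]$.
\end{proof}

Now let $T=\infty$. Let $z:\cA\to\R^6$ be a bounded Borel map, and let $G(t,a)$ be a Borel function with $|G|\le b$. We associate with them
\[
X(t,a)=\sX(t;z(a),G(\cdot,a)),\qquad F=-\ddot X=\dot X-\bar v(t,X)-G .
\]
By Lemma \ref{lem:ode}(iii), this is a cloud, with $R$ determined by $\bar v$, $\sup|z|$ and $\mu(\cA)$. If $\fP[X]\le A$ and $\e A$ is small, let $w$ be the solution from Lemma \ref{lem:fluid}(i), which is unique by \eqref{wdiff}. We define
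\[
\cT(G,z,\e)(t,a)=w(t,X(t,a)).
\]
When $\cA=\Omega$, $\mu=\rho_0\,da$ and $z(a)=(a,u_0(a))$, a fixed point of $\cT$ gives the Lagrangian solution $(X,\bar v+w)$.

\begin{proposition}\label{prop:T}
There is $C_1=C_1(R,\bar v)$ with the following property. Let $\e,\tilde\e\le\e_0$, $\fP[X],\fP[\tilde X]\le A$ and $q:=C_1\e_0A\le1$. Then $H=\cT(G,z,\e)$ and $\tilde H=\cT(\tilde G,\tilde z,\tilde\e)$ are defined, and
\begin{align}
|H|&\le qb,\label{Ta}\\
\|H(\cdot,a)-H(\cdot,a')\|_{L^1}&\le q\big(|z(a)-z(a')|+\|G(\cdot,a)-G(\cdot,a')\|_{L^1}\big),\label{Tb}\\
\|H-\tilde H\|&\le q\big(\|G-\tilde G\|+\sup|z-\tilde z|+|\e-\tilde\e|/\e_0\big).\label{Tc}
\end{align}
\end{proposition}

\begin{proof}
Bound \eqref{Ta} is in Lemma \ref{lem:fluid}(ii). For \eqref{Tb}, integrate \eqref{wlip} along the two trajectories and use Lemma \ref{lem:ode}(i). For \eqref{Tc}, integrate \eqref{wtwo} with $x=X(t,a)$ and $\tilde x=\tilde X(t,a)$. Then use $\cL N\le CN$, Lemma \ref{lem:N}, and the bound $\eta+\|F-\tilde F\|\le C(\|G-\tilde G\|+\sup|z-\tilde z|)$ from Lemma \ref{lem:ode}(i).
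\end{proof}

\subsection{Critical estimates of the potentials}
From now on we fix a non-degenerate profile $\bar u$, and constants may also depend on $\bar u$ and $\Omega$. For trajectories $X$ labelled by $\Omega$, and for a time $T_0$ chosen in the next lemma, set
\begin{align*}
S_{t,x}(h)&=\{c\in\Omega:|X(t,c)-x|\le h\},\\
\Sigma_a(h)&=\{(t,c)\in[0,T_0]\times\Omega:|X(t,c)-X(t,a)|\le h\}.
\end{align*}

\begin{lemma}\label{lem:det}
There are $\kappa_0>0$, $T_0\ge1$ and $C$ with the following property. Let $X=X^{\bar u}+Z$, where $Z$ is $C^1$ in time and $\Lip Z(t,\cdot)+\Lip\dot Z(t,\cdot)\le\kappa_0$ for all $t\ge0$. Then, for all $h>0$, $x\in\R^3$, $a\in\Omega$ and every ball $D$ of radius $\delta$,
\begin{gather}
|S_{t,x}(h)\cap D|\le Ch\delta^2\quad(t\ge0),\qquad|S_{t,x}(h)\cap D|\le Ch^2\delta\quad(t\ge T_0),\label{detS}\\
|\Sigma_a(h)\cap([0,T_0]\times D)|\le Ch^2\delta .\label{detSig}
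\end{gather}
\end{lemma}

\begin{proof}
Write $X^0=X^{\bar u}$. By (N1), (N3) and compactness, there are $\gamma>0$ and $T_0$ such that $\sigma_1(J)\ge\gamma$ for all $t$, and $\sigma_2(J)\ge\gamma$ for $t\ge T_0$. Cover $\Omega$ by finitely many convex pieces on which $J(t,\cdot)$ oscillates by at most $\gamma/4$ for every $t$. If $\kappa_0\le\gamma/4$, then \eqref{slice} on each piece gives \eqref{detS}.

After decreasing $\gamma$, we claim that for $t\le T_0$ and $a\ne c$,
\begin{equation}\label{trans}
\frac{|X^0(t,c)-X^0(t,a)|}{|c-a|}+\sigma_2\Big[J(t,c)\,\Big|\,\frac{\dot X^0(t,c)-\dot X^0(t,a)}{|c-a|}\Big]\ge\gamma .
\end{equation}
Otherwise the left-hand side tends to zero along a sequence for which $t$, $a$, $c$ and $(c-a)/|c-a|$ converge. If the limits of $a$ and $c$ differ, this contradicts (N2). If they coincide, it contradicts (N3), with $e$ the limiting direction.

Fix $a$ and a dyadic number $H$, and consider the shell $\{c\in\Omega:H/2<|c-a|\le H\}$. We show that the part of $\Sigma_a(h)$ whose labels lie in both $D$ and this shell has measure at most
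\begin{equation}\label{shell}
Ch^2\min\{\delta,H\}.
\end{equation}
Let $\lambda\in(0,1)$ be a small constant. If $h>\lambda H$, the trivial bound $CT_0\min\{\delta,H\}^3$ suffices. So let $h\le\lambda H$. Cover the product of $[0,T_0]$ and the shell by at most $C(\lambda)$ cells $I\times Q$, where $I$ is an interval of length at most $\lambda$ and $Q\subset\Omega$ is convex with diameter at most $\lambda H$.

Suppose that a cell contains a point $(t_*,c_*)\in\Sigma_a(h)$ with $c_*$ in the shell. At this point the first term in \eqref{trans} is at most $2(\lambda+\kappa_0)\le\gamma/2$. Hence
\[
\sM=\big[J(t_*,c_*)\,\big|\,H^{-1}\big(\dot X^0(t_*,c_*)-\dot X^0(t_*,a)\big)\big]\qquad\text{satisfies}\qquad\sigma_2(\sM)\ge\gamma/4 .
\]
This matrix is the derivative of $X^0(t,c)-X^0(t,a)$ at $(t_*,c_*)$ with respect to the variables $(c,Ht)$. On the cell, that derivative differs from $\sM$ by a quantity that tends to zero with $\lambda$, uniformly in $a$ and $H$. Indeed, $J$ is uniformly continuous, and $\dot J$ and $\ddot J$ are bounded. In the same variables, $Z(t,c)-Z(t,a)$ is $C\kappa_0$-Lipschitz on the cell, because $|\dot Z(t,c)-\dot Z(t,a)|\le2\kappa_0H$.

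For small $\lambda$ and $\kappa_0$ we may therefore apply \eqref{slice}, with $r=2$, to $\Phi=X(t,c)-X(t,a)$ on $(Q\cap D)\times HI$. This domain is the sum of a set of diameter at most $2\min\{\delta,H\}$ and a segment of length at most $H$. Its two-dimensional projections thus have area at most $CH\min\{\delta,H\}$. Returning from $Ht$ to $t$ divides the measure by $H$, and we obtain \eqref{shell}.

The shells with $H\le8\delta$ contribute at most $Ch^2\delta$ in total, and at most three other shells meet $D$. This proves \eqref{detSig}.
\end{proof}

With $D=\Omega$, the lemma bounds the contribution of each dyadic scale to $\fP[X]$ by a constant. To sum over the scales, we need to apply it with small balls $D$.

\subsection{Probabilistic estimates of the potentials}
Let $\cU_1$ be the open unit ball of $C^1(\Omega;\R^3)$ centred at $\bar u$. On $[0,\infty)\times\Omega\times\cU_1\times[0,1]$ we use the metric
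\begin{equation}\label{metric}
|(1+t)^{-1/2}-(1+t')^{-1/2}|+|a-a'|+\|u-u'\|_{L^\infty}+|\theta-\theta'| .
\end{equation}
The parameter $\theta$ will stand for $\e/\e_0$. For $j\ge1$, put
\[
\delta_j=7\cdot2^{-\lfloor\sqrt{j/12}\rfloor},\qquad\text{so that}\qquad\sum_j\delta_j<\infty\quad\text{and}\quad2^{-j/2}\le\delta_j .
\]

\begin{lemma}\label{lem:prob}
There are $\kappa_1>0$, $j_1\ge12$ and $C$ with the following property. Let $Y(t,a,u,\theta)$ be $\kappa_1$-Lipschitz for the metric \eqref{metric}, with $|Y|\le1$, and let $X=X^u+Y$. Let $j\ge j_1$ and $h=2^{-j}$. Then there is a Borel set $\cE\subset\cU_1$ such that
\[
\mathbb P(u_*+\sg\in\cE)\le Ch\qquad\text{for every }u_*\in C^1(\Omega;\R^3),
\]
and such that the following holds for all $u\in\cU_1\setminus\cE$ and $\theta\in[0,1]$. For each of the sets $S_{t,x}(3h)$ and $\Sigma_a(3h)$, there are $24$ balls of radius $\delta_j$ such that the part of the set whose labels $c$ lie outside these balls has measure at most $h^{5/2}$.
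\end{lemma}

\begin{proof}
The map $X$ is bounded, and Lipschitz in $((1+t)^{-1/2},a,\theta)$, uniformly in $u\in\cU_1$. It therefore suffices to treat the sets $S_{t,x}(4h)$ and $\Sigma_a(4h)$ for $(t,x,\theta)$ and $(a,\theta)$ in fixed nets with at most $Ch^{-5}$ points. Fix one net point. In the first case, let $\Phi=X(t,c)-x$, let $\nu$ be the Dirac mass at the given time, and pick any $a\in\Omega$. In the second case, let $\Phi=X(t,c)-X(t,a)$, and let $\nu$ be Lebesgue measure on $[0,T_0]$.

Let $l=\lfloor\sqrt{j/12}\rfloor$ and $n=24$. For $Q\in\mathcal Q_l$, set
\[
m_Q(u)=(\nu\otimes dc)\{(t,c):c\in Q\cap\Omega,\ |\Phi(t,c)|\le4h\}.
\]
Call a tuple $(Q_1,\dots,Q_n)$ \emph{separated} if the cubes $3Q_i$ are pairwise disjoint and do not contain $a$. Let $W(u)$ be the sum of $\prod_im_{Q_i}(u)$ over all separated tuples, and put $W=0$ outside $\cU_1$. This is a Borel function. We claim that
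\begin{equation}\label{moment}
\mathbb E\,W(u_*+\sg)\le C(2^{l^2}h)^{3n}.
\end{equation}

Fix a separated tuple and times $t_1,\dots,t_n$. Freeze all the random variables in \eqref{noise} except $\xi_i=2^{-l^2}\omega_{Q_i}$, $1\le i\le n$. Then
\[
u=u_*+\sg=u^\circ+\sum_i\xi_i\psi_{Q_i}
\]
with $u^\circ$ fixed. We may assume that $u\in\cU_1$ for some value of the $\xi_i$, and then $\|u^\circ\|_{C^1}\le C$. For $c_i\in Q_i\cap\Omega$, introduce
\[
z_i=(c_i,u(c_i))=(c_i,u^\circ(c_i)+\xi_i).
\]
The change of variables $(c_i,\xi_i)\mapsto z_i$ preserves Lebesgue measure and is uniformly bi-Lipschitz. Each $z_i$ ranges over a set of diameter at most $C2^{-l}$ inside a fixed bounded set. Choose a point $z_i^*$ of this range, and let $E_i\subset\R^6$ be the orthogonal complement of the kernel of $D_z\bar X(t_i,z_i^*)$. By Lemma \ref{lem:ode}(iv), $\dim E_i=3$ and $|D_z\bar X(t_i,z_i^*)e|\ge\gamma_1|e|$ on $E_i$, with a fixed $\gamma_1>0$.

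Let $\mathcal Z$ be the set of $(z_1,\dots,z_n)$ for which $u\in\cU_1$ and $|\Phi(t_i,c_i)|\le4h$ for all $i$. Take two points $z,z'\in\mathcal Z$ with $z_i-z_i'\in E_i$ for all $i$, and let $u,u'$ be the corresponding profiles. Choose $i$ for which $d=|z_i-z_i'|$ is largest. Since the tuple is separated, $\|u-u'\|_{L^\infty}\le Cd$ and $u(a)=u'(a)$. Now $\Phi(t_i,c_i)$ is the sum of $\bar X(t_i,z_i)$, of a term that is the same for $z$ and $z'$, and of at most two values of $\pm Y$. Therefore
\[
8h\ge(\gamma_1-C2^{-l}-C\kappa_1)\,d\ge\gamma_1d/2,
\]
provided that $j_1$ is large and $\kappa_1$ is small. So the slices of $\mathcal Z$ parallel to $E_1\times\dots\times E_n$ have diameter at most $Ch$. By Fubini's theorem, $|\mathcal Z|\le C(h^32^{-3l})^n$.

Each $\xi_i$ has density at most $2^{3l^2}$. We integrate over the times $t_i$ and over the frozen variables, and we sum over the at most $C2^{3ln}$ tuples. This gives \eqref{moment}.

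Since $2^{l^2}\le h^{-1/12}$, the right-hand side of \eqref{moment} is at most $Ch^{66}$. By Markov's inequality, $W>h^{60}$ with probability at most $Ch^6$. Let $\cE$ be the union of the sets $\{W>h^{60}\}$ over all net points. Its probability is at most $Ch$.

Finally, suppose that the conclusion fails for some $u\in\cU_1$ at a net point. Given separated cubes $Q_1,\dots,Q_{i-1}$ with $i\le n$, the cubes that cannot be chosen as $Q_i$ lie in $i$ balls of radius $7\cdot2^{-l}=\delta_j$. These are centred at $a$ and at the centres of $Q_1,\dots,Q_{i-1}$. So the sum of $m_Q$ over the remaining cubes exceeds $h^{5/2}$. Summing successively over $Q_n,\dots,Q_1$ gives $W(u)>h^{5n/2}=h^{60}$. Hence $u\in\cE$.
\end{proof}

\subsection{Closing the a priori estimates}\label{ssec:close}
Take $\cA=\Omega$, $\mu=\rho_0\,da$ and $z(a)=(a,u(a))$. Let $\kappa\in(0,1)$ be small, and let $\cU=\cU(\bar u)$ be the open $C^1$-ball of radius $\kappa$ about $\bar u$. Suppose that $u\in\cU$ and
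\begin{equation}\label{class}
|G|\le\kappa b,\qquad\|G(\cdot,a)-G(\cdot,a')\|_{L^1}\le\kappa|a-a'| .
\end{equation}
By Lemma \ref{lem:ode}(ii) and (iv), the associated trajectories satisfy the hypothesis of Lemma \ref{lem:det} if $\kappa$ is small enough.

Let $j_0\ge j_1$ be an integer. Set $A=C_2j_0$, with $C_2$ as in \eqref{pot} below, and choose $\e_0=\e_0(j_0)$ so that $q=C_1\e_0A$ is a sufficiently small constant. In this subsection, neither $\kappa$ nor $q$ nor any constant $C$ depends on $j_0$.

We define sets $\cS_n$ of parameters $(u,\theta)$, and functions $G^n$ on them, starting from $\cS_0=\cU\times[0,1]$ and $G^0=0$. For $(u,\theta)\in\cS_n$, let $X^n$ be the trajectories associated with $G^n$ and $u$. Put
\[
\cS_{n+1}=\{(u,\theta)\in\cS_n:\fP[X^n]\le A\},\qquad G^{n+1}=\cT(G^n,z,\theta\e_0)\quad\text{on }\cS_{n+1}.
\]
By Proposition \ref{prop:T} and induction, $G^n$ satisfies \eqref{class} on $\cS_n$. On $\cS_n$ we also have
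\begin{gather}
\|G^n(u,\theta)-G^n(u',\theta')\|\le\kappa(\|u-u'\|_{L^\infty}+|\theta-\theta'|),\label{Gpar}\\
\|G^n-G^{n-1}\|\le2q^n\quad(n\ge1).\label{Gcauchy}
\end{gather}
For small $q$, \eqref{Gcauchy} and Lemma \ref{lem:ode}(i) give
\begin{equation}\label{Xcauchy}
\sup|X^n-X^j|\le2^{-j}\qquad\text{on }\cS_n,\text{ for }0\le j\le n .
\end{equation}

\begin{proposition}\label{prop:close}
There is a Borel set $\cE(j_0)\subset\cU$ such that $\mathbb P(u_*+\sg\in\cE(j_0))\le Cj_02^{-j_0}$ for every $u_*$, and such that $(\cU\setminus\cE(j_0))\times[0,1]\subset\cS_n$ for every $n$.
\end{proposition}

\begin{proof}
By \eqref{class}, \eqref{Gpar} and Lemma \ref{lem:ode}(ii)--(iii), the map $Y^n=X^n-X^u$ is bounded by $C\kappa$ and is $C\kappa$-Lipschitz for the metric \eqref{metric} on $[0,\infty)\times\Omega\times\cS_n$. Extend each component to $[0,\infty)\times\Omega\times\cU_1\times[0,1]$ by McShane's formula, and truncate it. For small $\kappa$, the extension satisfies the hypotheses of Lemma \ref{lem:prob}. Let $\cE_{n,j}$ be the set which that lemma provides at the scale $2^{-j}$, and define
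\[
\cE(j_0)=\cU\cap\bigcup_{j\ge j_0}\ \bigcup_{0\le n\le j}\cE_{n,j}.
\]
Its probability is at most $C\sum_{j\ge j_0}(j+1)2^{-j}\le Cj_02^{-j_0}$.

Let $u\in\cU\setminus\cE(j_0)$, and suppose that $(u,\theta)\in\cS_n$. Fix $j\ge j_0$, and put $h=2^{-j}$ and $n'=\min\{n,j\}$. By \eqref{Xcauchy}, the sets $S_{t,x}(h)$ and $\Sigma_a(h)$ of $X^n$ are contained in the sets $S_{t,x}(3h)$ and $\Sigma_a(3h)$ of $X^{n'}$. We apply Lemma \ref{lem:prob} to $X^{n'}$, and then Lemma \ref{lem:det} to each of the $24$ balls. Since $h^{1/2}\le\delta_j$, the sets of $X^n$ satisfy
\begin{equation}\label{gain}
|S_{t,x}(h)|\le C\delta_jh\quad(t\ge0),\qquad|S_{t,x}(h)|\le C\delta_jh^2\quad(t\ge T_0),\qquad|\Sigma_a(h)|\le C\delta_jh^2 .
\end{equation}
For $0\le j<j_0$, Lemma \ref{lem:det} with $D=\Omega$ gives the same bounds with $\delta_j$ replaced by $1$.

Let $P_k^*\ge P_k$ be the potentials computed with Lebesgue measure on $\Omega$ in place of $\mu$. Then
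\[
P_k^*(t,x)\le|\Omega|+\sum_{j\ge0}2^{k(j+1)}|S_{t,x}(2^{-j})| ,
\]
and $\int_0^{T_0}P_2^*(t,X^n(t,a))\,dt$ is bounded in the same way by the measures $|\Sigma_a(2^{-j})|$. Since $\sum\delta_j<\infty$ and $b$ is integrable, we obtain
\begin{equation}\label{pot}
\sup_{t,x}P_1^*+\sup_{t\ge T_0,\,x}P_2^*+\sup_a\int_0^\infty b(t)P_2^*(t,X^n(t,a))\,dt\le C_2j_0=A ,
\end{equation}
with $C_2$ independent of $j_0$ and $n$. Hence $(u,\theta)\in\cS_{n+1}$, and the proposition follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: existence}
Let $\mathcal O$ be the union of the balls $\cU(\bar u)$ over all non-degenerate $\bar u$. Since $C^1(\Omega)$ is separable, countably many of them, say $\cU(\bar u_i)$, cover $\mathcal O$. Let $\mathcal N_i=\bigcap_{j_0}\cE(j_0)$ be the exceptional set of the $i$-th ball, and let
\[
\mathcal N=C^2(\Omega;\R^3)\cap\Big(\mathcal O^c\cup\bigcup_i\mathcal N_i\Big).
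\]
This is a Borel set. The set $\mathcal O^c$ consists of degenerate profiles. So $\mathcal N$ is negligible, by Lemma \ref{lem:gen}, Fubini's theorem and Proposition \ref{prop:close}.

If $u_0\notin\mathcal N$, then $u_0\in\cU(\bar u_i)\setminus\cE(j_0)$ for some $i$ and $j_0$. For $\e=\theta\e_0\le\e_0(j_0)$, all the iterates $G^n$ are defined. By \eqref{Gcauchy}, for each $a$ they converge in $L^1(0,\infty)$ and for almost every $t$. Let $G$ be their pointwise limit, set equal to $0$ where the limit does not exist. Then $G$ satisfies \eqref{class}, and $\|G-G^n\|\to0$. The associated trajectories $X$ satisfy $\sup|X-X^j|\le2^{-j}$. Hence \eqref{gain} and \eqref{pot} also hold for $X$. By \eqref{Tc}, $\|\cT(G,z,\e)-G\|=0$. So $(X,\bar v+w)$ is a global Lagrangian solution.

Applying \eqref{Ta} and \eqref{Tb} with $\e$ in place of $\e_0$, we see that $G$ satisfies \eqref{class} with $C\e A$ in place of $\kappa$. Together with Lemmas \ref{lem:ode}(ii) and \ref{lem:fluid}(ii), this proves \eqref{close}.

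It remains to check continuity. The term $r$ in \eqref{weq} is continuous, because $v$ is bounded and $\nabla K\in L^1((0,T)\times\R^3)$ for finite $T$. The part of $\ell$ with $t-\tau\ge\lambda$ is continuous for each $\lambda>0$. By \eqref{comp}, the remaining part is at most
\[
C\int_\Omega\min\{|x-X(t,c)|^{-1},\lambda|x-X(t,c)|^{-3}\}\,dc .
\]
By \eqref{gain}, this tends to zero uniformly as $\lambda\to0$. Hence $v$ is continuous.

\subsection{Proof of Theorem \ref{thm1}: uniqueness}
Let $(\tilde X,\tilde v)$ be another Lagrangian solution with the same data, restricted to a compact time interval. Put $\tilde w=\tilde v-\bar v$ and $\tilde G=\tilde w(t,\tilde X)$. On this interval, Lemma \ref{lem:fluid} applies to the two solutions with larger values of $R$ and $A$. We write $C'$ for constants that depend on these values.

Suppose that $X=\tilde X$ on $[0,t_1]$, which is true for $t_1=0$. For $t_1<t_2\le t_1+1$, let
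\[
y=\sup_a\int_{t_1}^{t_2}|G-\tilde G|(t,a)\,dt<\infty .
\]
On $[0,t_2]$, Lemma \ref{lem:ode}(i) gives $\|F-\tilde F\|\le Cy$ and $\eta\le C(t_2-t_1)y$. Since $F=\tilde F$ almost everywhere before $t_1$, Lemma \ref{lem:maj}(i) gives $\cL N\le C\sqrt{t_2-t_1}\,N$. We integrate \eqref{wtwo} along the trajectories and apply Lemma \ref{lem:N} with the original values of $R$ and $A$. The term $C_0\e N$ contributes at most $qy$, exactly as in the proof of \eqref{Tc}. Thus
\[
y\le\big(q+C'\sqrt{t_2-t_1}\big)y .
\]
Since $q<1$, we get $y=0$ when $t_2-t_1$ is below a threshold that is independent of $t_1$. After finitely many steps, $X=\tilde X$ on the whole interval. Then $v=\tilde v$ by \eqref{wdiff}. This completes the proof of Theorem \ref{thm1}. \qed

\section{Large time behavior estimates}\label{sec4}

We prove Theorem \ref{thm2}. We keep $A$ fixed, and we write $C'$ for constants that may depend on it.

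Since $\|\Gamma_3(t)\|_{L^2}=Ct^{-3/4}$, the bound $|w|\le C\e M_3$ gives
\[
\|w(t)\|_{L^2}\le C\int_0^t(t-\tau)^{-3/4}b(\tau)\,d\tau\le C(1+t)^{-3/4}.
\]
Together with \eqref{vbar} and \eqref{close}, this gives the $L^p$ estimates by interpolation. The bound $|\dot X|\le Cb$ gives the convergence of $X$. By \eqref{wlip} and \eqref{pot}, we also have $\|\nabla v(t)\|_{L^\infty}\le C'b(t)$ for $t\ge T_0$.

For the relative velocity, define the finite quantity
\[
\Theta(t)=\sup_{\tau\le t}\,(1+\tau)^{5/2}\sup_a|F(\tau,a)| .
\]

\begin{lemma}\label{lem:time}
If $t\ge4$ and $t-1\le\sigma\le t$, then $\|v(t)-v(\sigma)\|_{L^\infty}\le(C'+C\e A\Theta(t))\,t^{-5/2}$.
\end{lemma}

\begin{proof}
We estimate the three terms of \eqref{mild}. First, $\|\pa_te^{t\Delta}v_0\|_{L^\infty}\le Ct^{-5/2}\|v_0\|_{L^1}$.

In $\sB(v,v)(t)$ and in $\sB(v,v)(\sigma)$, the times $\tau\ge t/2$ contribute at most $Ct^{-5/2}$, because $|v|^2\le Cb^2$. The times $\tau\le t/2$ contribute at most $Ct^{-3}\int_0^\infty\|v\|_{L^2}^2\,d\tau$ to the difference, because $|\pa_t\nabla K|\le C\Gamma_6$.

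In the drag term, the times $\tau\ge t-2$ contribute at most $C\e\Theta(t)t^{-5/2}\sup P_1$, by \eqref{comp}. Since $|\pa_tK|\le C\Gamma_5$, the earlier times contribute to the difference at most
\[
C\e\Theta(t)\int_0^{t-2}(t-\tau)^{-5/2}(1+\tau)^{-5/2}\,d\tau\le C\e\Theta(t)\,t^{-5/2}.\qedhere
\]
\end{proof}

Let $V(t)=v(t,X(t,a))$ and $t\ge\max\{T_0,10\}$. We sum the lemma over unit time steps, and use $\|\nabla v(t)\|_{L^\infty}|X(t)-X(\sigma)|\le C't^{-3}(t-\sigma)$. For $t/2\le\sigma\le t$, this gives
\[
|V(t)-V(\sigma)|\le(C'+C\e A\Theta(t))(1+t-\sigma)\,t^{-5/2}.
\]
The equation $\ddot X+\dot X=V$ yields
\[
F(t)=e^{-t/2}\big(\dot X(t/2)-V(t)\big)+\int_{t/2}^te^{-(t-\sigma)}\big(V(\sigma)-V(t)\big)\,d\sigma .
\]
Hence $\Theta(t)\le C'+C\e A\Theta(t)$ for all $t$. For small $\e$, it follows that $\Theta$ is bounded.

We turn to \eqref{profile}. An integrable divergence-free field has mean zero, so $\|e^{t\Delta}v_0\|_{L^\infty}=o(t^{-3/2})$. Splitting at $t/2$ as above gives $\|\sB(v,v)(t)\|_{L^\infty}\le Ct^{-2}$. In the drag term, the times $\tau\ge t/2$ contribute $O(t^{-5/2})$. For $\tau\le t/2$ we have
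\[
|K(t-\tau,x-X(\tau,c))-K(t,x)|\le C(\tau t^{-5/2}+t^{-2}),\qquad\int_0^{t/2}F\,d\tau=u_0-\dot X(t/2).
\]
Since $|F|\le C'(1+\tau)^{-5/2}$, the drag term equals $K(t,x)\mathsf m+O(t^{-2})$. This proves \eqref{profile}.

Finally, $K(t,x)=t^{-3/2}K(1,x/\sqrt t)$, and $K(1,0)$ is a positive multiple of the identity. If $\mathsf m\ne0$, then $|v(t,x)|\ge ct^{-3/2}$ for $|x|\le c\sqrt t$ and large $t$. So all the $L^p$ rates are attained. The trajectories are bounded, and $\int_t^\infty F\,d\tau=\dot X(t)=V(t)+F(t)$. Hence $F$ cannot be $o(t^{-5/2})$ along any trajectory. \qed

\section{The zero-temperature limit}\label{sec5}

We prove Theorem \ref{thm3}. Take
\[
\cA=\Omega\times B_1,\qquad d\mu=\rho_0(a)\chi(\zeta)\,da\,d\zeta,\qquad z^\vartheta(a,\zeta)=(a,u_0(a)+\vartheta\zeta).
\]
The pair $(G,X)$ constructed in Section \ref{sec3}, regarded as independent of $\zeta$, is a fixed point of $\cT(\cdot,z^0,\e)$. Let $\kappa>0$ be small. Let $\mathcal G$ be the set of Borel functions $H$ such that
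\[
|H|\le\kappa b,\qquad\|H-G\|\le\vartheta,\qquad\|H(\cdot,\alpha)-H(\cdot,\alpha')\|_{L^1}\le\kappa|z^\vartheta(\alpha)-z^\vartheta(\alpha')|\quad(\alpha,\alpha'\in\cA).
\]
For small $\e$ we have $G\in\mathcal G$.

Let $H\in\mathcal G$, and let $X^H$ be the trajectories associated with $H$ and $z^\vartheta$. By Lemma \ref{lem:ode}, $|X^H-X|\le C\vartheta$, and $X^H-\bar X$ is a $C\kappa$-Lipschitz function of the initial point $z$. Cover $\Omega$ by balls $D$ of radius $\vartheta$ with centres $c_D\in\Omega$ and bounded overlap. The initial points with $a\in D$ fill a set of diameter at most $C\vartheta$ in $\R^6$, and the image of $\mu$ has density at most $C\vartheta^{-3}$ there. For small $\kappa$ and $\vartheta$, Lemma \ref{lem:ode}(iv) and \eqref{slice} with $r=3$ give
\[
\mu\{(a,\zeta):a\in D,\ |X^H(t,a,\zeta)-x|\le h\}\le C\min\{h,\vartheta\}^3 .
\]
Hence, for $k=1,2$ and $|x-y|\le C\vartheta$,
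\begin{equation}\label{warm}
\int_{(D\cap\Omega)\times B_1}\frac{d\mu}{|x-X^H|^k}\le\frac{C\vartheta^3}{(\vartheta+|y-X(t,c_D)|)^k}\le C\int_{D\cap\Omega}\frac{dc}{|y-X(t,c)|^k}.
\end{equation}
We sum over $D$, taking $y=x$ when $k=1$, and $x=X^H(t,a,\zeta)$, $y=X(t,a)$ when $k=2$. By \eqref{pot}, we obtain $\fP[X^H]\le CA$, uniformly in $\vartheta$.

We now apply Proposition \ref{prop:T} with $CA$ in place of $A$. For small $\e$, independently of $\vartheta$, it shows that $\cT(\cdot,z^\vartheta,\e)$ maps $\mathcal G$ to itself and is a contraction for $\|\cdot\|$. In particular, \eqref{Tc} gives $\|\cT(H,z^\vartheta,\e)-G\|\le2q\vartheta\le\vartheta$. The iterates converge to a fixed point as in Section \ref{sec3}, and this fixed point defines a solution $(f^\vartheta,v^\vartheta)$ of \eqref{VNS}.

By the first inequality in \eqref{warm}, its potential $P_2$ is at most $C\vartheta^{-2}$. So $v^\vartheta$ is Lipschitz in $x$, by \eqref{wlip}. Therefore $f^\vartheta$ is transported by a Lipschitz flow in phase space, and $f^\vartheta(t)\le e^{3t}\sup f_0^\vartheta$.

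By Lemma \ref{lem:ode}(i), particles with the same label in the two solutions stay $C\vartheta$-close in phase space, and $\|F^\vartheta-F\|\le C\vartheta$. The first fact gives the bound on $W_\infty$. The bound on $v^\vartheta-v$ follows from \eqref{wdiff}, because $\int_0^\infty\sup_x\|\Gamma_k(t)\|_{L^1(x+B_1)}\,dt<\infty$ for $k=3,4$. \qed

\appendix

\section{Proof of Lemma \ref{lem:gen}}\label{app}

The proof is a dimension count in the style of Thom's transversality theorem. Call a set \emph{$n$-thin} if it is covered by countably many Lipschitz images of subsets of $\R^n$.

A jet $(c,u(c),\nabla u(c))\in\R^{15}$ determines a point $z\in\R^6$ and a $3$-plane $\Lambda_0\subset\R^6$, namely the graph of $\nabla u(c)$. The passive flow carries them to a point $z_t$ and to the $3$-plane $\Lambda_t=\{(Je,\dot Je):e\in\R^3\}$. By Lemma \ref{lem:ode}(iv), the pair $(z,\Lambda_0)$ is a locally Lipschitz function of $(t,z_t,\Lambda_t)$.

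If $J=0$, then $\Lambda_t=\{0\}\times\R^3$. If $\rank J=1$, then
\[
\Lambda_t=(\{0\}\times E)\oplus\R(e_1,e_2),
\]
where $E=\dot J(\ker J)$ is a $2$-plane, $e_1$ is a unit vector spanning the image of $J$, and $e_2\perp E$. These planes form a family with $2+2+1=5$ parameters. We now examine the three conditions.

Condition (N3) fails only if $J=0$, or if $\rank J=1$ and $e_1\in E$. This leaves at most $4$ parameters for $\Lambda_t$. Adding $t$ and $z_t$, we see that the jets violating (N3) form an $11$-thin set.

Condition (N1) fails only if $\Lambda_0$ meets the $3$-plane $\ker D_z\bar X(\infty,z)$ in dimension at least $2$. This kernel is a locally Lipschitz function of $z$. By the same count, there are at most $5$ parameters for $\Lambda_0$ and $6$ for $z$. So these jets also form an $11$-thin set.

For (N2), we add the point $(a,u(a))$ to the jet. At time $t$, this point is determined by $z_t$ and the relative velocity, because the two positions coincide. The condition fails only in two cases. Either $J=0$ and the relative velocity is arbitrary, which gives $3$ parameters. Or $\rank J=1$ and the relative velocity lies in $\R e_1$, which gives $5+1$ parameters. Adding $t$ and $z_t$, we see that the bad tuples $(c,u(c),\nabla u(c),a,u(a))$ form a $13$-thin set.

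For each $c$, the linear map $\pi\mapsto(\pi(c),\nabla\pi(c))$ sends $\Pi$ onto $\R^{12}$. For $a\ne c$, the map $\pi\mapsto(\pi(c),\nabla\pi(c),\pi(a))$ sends $\Pi$ onto $\R^{15}$. Both maps depend smoothly on the points, and $u$ and $\nabla u$ are Lipschitz. Hence the set of $\pi$ for which $u+\pi$ violates (N1) or (N3) is $(11+\dim\Pi-12)$-thin. The set for which it violates (N2) is $(13+\dim\Pi-15)$-thin. Both have Lebesgue measure zero in $\Pi$. \qed

\end{document}
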